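\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{paragr}[theo]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cat}{\mathcal{C}\mathit{at}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{A direct proof of Quillen's Theorem A for lax $2$-functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
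\begin{abstract}
On donne une preuve courte du Théorème A relatif de Chiche pour les
$2$-foncteurs lax. Elle ne passe pas par le cas strict et repose sur le lemme
bisimplicial et sur la rétraction d'un cylindre.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We give a short proof of Chiche's relative Theorem A for lax $2$-functors. It
does not go through the strict case, and rests on the bisimplicial lemma and on
the retraction of a mapping cylinder.
\end{abstract}

\section{Introduction}

Small categories are models of homotopy types, and Quillen's Theorem A
\cite{Quillen} is the basic means of comparing two such models: a functor
$A \to B$ is a weak equivalence as soon as all the slices $A/b$ are weakly
contractible. Bullejos and Cegarra \cite{BC} carried this over to strict
$2$-functors. Del Hoyo did so for normal lax functors defined on a category
\cite{delHoyo} and then, in unpublished notes cited in \cite{Chiche}, for all
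lax functors. Chiche \cite[Théorème 1.2 and Section 6]{Chiche} obtained the
following relative form, whose one-dimensional case he credits to Maltsiniotis.
Its terms are defined in Section~\ref{SecConv}.

\begin{theo}[Chiche]\label{ThIntro}
Consider lax functors between small $2$-categories
\[
\xymatrix{
\A \ar[rr]^{u} \ar[dr]_{w}
& \ar@{}[d]|(.4){\overset{\sigma}{\Longleftarrow}}
& \B \ar[dl]^{v} \\
& \CC
}
\]
and an optransformation $\sigma : vu \Rightarrow w$. If the induced lax functor
$u/c : \A/c \to \B/c$ is a weak equivalence for each object $c$ of $\CC$, then
so is $u$.
\end{theo}

Chiche's proof has three stages. Commutative triangles of strict $2$-functors
are treated by the method of Bullejos and Cegarra. The transformation $\sigma$
is then brought in by means of preadjoints, prefibrations and a Grothendieck
construction for diagrams of $2$-categories. Finally, lax functors are replaced
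by strict ones through Bénabou's adjunction, and the slices before and after
this replacement are compared.

Later work has gone in several directions. Calvo, Cegarra and Heredia
\cite{CCH} deduce the absolute statement for bicategories from a Theorem B.
Cegarra and Heredia \cite{CH} study homotopy colimits indexed by a
$2$-category. Ara and Maltsiniotis \cite{AM1,AM2} give two proofs of the
relative statement, up to a transformation, for strict $\infty$-functors. There
are also marked and homotopy coherent versions, such as those of Abellán García
and Stern \cite{AS} and of Gepner and Heine \cite{GH}. The most direct of the
relative arguments is the simplicial one of \cite{AM1}, which identifies the
nerve of a slice with a slice of the nerve. That identification fails in the
setting of Theorem~\ref{ThIntro}: a $1$-cell of $\A/c$ involves a $2$-cell
$p \Rightarrow p'w(f)$, whereas a $2$-simplex of the nerve on which lax functors
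act involves a $2$-cell $p'w(f) \Rightarrow p$. We know of no earlier proof of
Theorem~\ref{ThIntro} that avoids strictification.

Our proof takes advantage of this reversed orientation. The definition of
$u/c$ still makes sense when $c$ is replaced by a presheaf of categories $F$ on
$\CC$ (Section~\ref{SecSlices}). The hypothesis then concerns the representable
presheaves, and the conclusion the terminal one. Because of the orientation, a
lift to $\A/F$ of a simplex of the nerve $N\A$ is freely determined by its
consecutive edges. Such lifts are therefore the morphisms $T \to F$ out of a
mapping telescope $T$ of representable presheaves, and $T$ deforms onto its last
term (Section~\ref{SecTel}). The telescopes form an \emph{ordinary} category
$J$, and we conclude in Section~\ref{SecThm} with the square
\[
\xymatrix{
\hocolim_{T \in J} N(\A/T) \ar[r] \ar[d] & \hocolim_{T \in J} N(\B/T) \ar[d] \\
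N\A \ar[r]_{Nu} & N\B .
}
\]
The top map is a weak equivalence term by term. In each degree, the fibres of
the vertical maps are nerves of categories with an initial object. No earlier
form of Theorem A is used, nor any strictification, $2$-categorical fibration or
comparison of nerves.

The closing argument, with its two projections from a bisimplicial set, is
Quillen's \cite{Quillen}, run over $J$. It amounts to the familiar fact that the
homotopy colimit \cite{BK} of a diagram which is a sum of representable functors
in each degree is equivalent to its colimit. The $2$-category $\A/F$ is an
instance of the Grothendieck construction of \cite{CCH}, and telescopes are
weighted colimits in the sense of Street \cite{Street}. Letting a weight vary is
also the key to Keidar and Yanovski's proof of Theorem A for
$(\infty,1)$-categories \cite{KY}. What we add is the choice of $J$ and the
representability statement, Proposition~\ref{PropTel}.

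\section{Conventions and preliminaries}\label{SecConv}

Paragraphs \ref{ParLax} to \ref{ParSlice} recall the definitions needed to state
the theorem. They agree with those of \cite{Chiche}.

\begin{paragr}\label{ParLax}
Our $2$-categories are strict. We write $gf$ for a composite of $1$-cells,
$\beta \cdot \alpha$ for a vertical composite of $2$-cells and
$\beta \circ \alpha$ for a horizontal one, in which a $1$-cell stands for its
identity. A \emph{lax functor} $w$ has structural $2$-cells
$w_a : 1_{w(a)} \Rightarrow w(1_a)$ and $w_{g,f} : w(g)w(f) \Rightarrow w(gf)$,
subject to the usual axioms. No normality is assumed. The structural cells of a
composite are
\begin{equation}\label{EqComp}
(wx)_i = w(x_i) \cdot w_{x(i)}, \qquad
(wx)_{g,f} = w(x_{g,f}) \cdot w_{x(g),x(f)} .
\end{equation}
An \emph{optransformation} $\sigma : vu \Rightarrow w$ has components
$\sigma_a : vu(a) \to w(a)$ and, for $f : a \to a'$,
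$\sigma_f : w(f)\,\sigma_a \Rightarrow \sigma_{a'}\,vu(f)$, again subject to the
usual axioms.
\end{paragr}

\begin{paragr}
Let $[m]$ be the category $0 \to 1 \to \dots \to m$. The \emph{nerve} $N\A$ is
the simplicial set whose $m$-simplices are the lax functors $[m] \to \A$. It is
functorial for lax functors, preserves products, and is the usual nerve on
categories. A lax functor $u$ is a \emph{weak equivalence} if $Nu$ is a weak
homotopy equivalence.
\end{paragr}

\begin{paragr}\label{ParSlice}
For a lax functor $w : \A \to \CC$ and an object $c$ of $\CC$, the \emph{slice}
$\A/c$ is the $2$-category with
\begin{itemize}
\item objects the pairs $(a,p)$, where $p : w(a) \to c$;
\item $1$-cells $(a,p) \to (a',p')$ the pairs $(f,\alpha)$, where $f : a \to a'$
and $\alpha : p \Rightarrow p'w(f)$;
\item $2$-cells $(f,\alpha) \Rightarrow (f',\alpha')$ the
$\gamma : f \Rightarrow f'$ such that
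$(p' \circ w(\gamma)) \cdot \alpha = \alpha'$.
\end{itemize}
The $2$-cells are composed as in $\A$. Identities, and the composite of
$(f,\alpha)$ with $(g,\beta) : (a',p') \to (a'',p'')$, are given by
\begin{equation}\label{EqSlice}
1_{(a,p)} = (1_a,\ p \circ w_a), \qquad
(g,\beta)(f,\alpha) =
\bigl(gf,\ (p'' \circ w_{g,f}) \cdot (\beta \circ w(f)) \cdot \alpha\bigr).
\end{equation}
Given a triangle as in Theorem~\ref{ThIntro}, the lax functor
$u/c : \A/c \to \B/c$ has the same structural cells as $u$ and acts by
\begin{equation}\label{EqU}
(a,p) \mapsto (u(a),\, p\sigma_a), \quad
(f,\alpha) \mapsto
\bigl(u(f),\, (p' \circ \sigma_f) \cdot (\alpha \circ \sigma_a)\bigr), \quad
\gamma \mapsto u(\gamma).
\end{equation}
\end{paragr}

\begin{paragr}\label{ParSimp}
We use the following classical facts about simplicial sets.
\begin{itemize}
\item[(S1)] Weak equivalences satisfy two out of three, are stable under sums,
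and include the simplicial homotopy equivalences. In particular, if a category
$K$ has an initial object, then $NK \to N[0]$ is a weak equivalence.
\item[(S2)] Let $X \to Y$ be a map of bisimplicial sets. If
$X_{m,\bullet} \to Y_{m,\bullet}$ is a weak equivalence for all $m$, or if
$X_{\bullet,n} \to Y_{\bullet,n}$ is one for all $n$, then the map of diagonals
$\diag X \to \diag Y$ is a weak equivalence
\cite[Chapter IV, Proposition 1.7]{GJ}.
\end{itemize}
\end{paragr}

From now on, we fix $u$, $v$, $w$ and $\sigma$ as in Theorem~\ref{ThIntro}, and
we assume that every $u/c$ is a weak equivalence.

\section{Slices over a presheaf}\label{SecSlices}

\begin{paragr}\label{ParPresheaf}
A \emph{presheaf} is a strict $2$-functor $F : \CC^{\op} \to \Cat$. In other
words, it is a family of small categories $F(c)$ with a strictly associative and
unital action by functors $F(c') \times \CC(c,c') \to F(c)$. We write this action
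$(p,f) \mapsto pf$ on objects and $(\alpha,\gamma) \mapsto \alpha \circ \gamma$
on arrows. A \emph{morphism} of presheaves is a family of functors commuting
strictly with the actions. We write $h_c = \CC(-,c)$, and $e$ for the terminal
presheaf. For a small category $K$, the presheaf $F \times K$ is
$c \mapsto F(c) \times K$, with trivial action on $K$.

Since $\Cat$ is cocomplete and cartesian closed, pushouts of presheaves exist,
are computed objectwise, and are preserved by $- \times K$. By the Yoneda lemma,
functors $\theta : K \to F(c)$ correspond bijectively to morphisms
$h_c \times K \to F$, through the formula $(g,k) \mapsto \theta(k)g$.
\end{paragr}

\begin{paragr}\label{ParAF}
Given a presheaf $F$, enlarge $\CC$ to a $2$-category $\CC_F$ with one more
object $\infty$, by setting
\[
\CC_F(c,\infty) = F(c), \qquad \CC_F(\infty,c) = \varnothing, \qquad
\CC_F(\infty,\infty) = [0],
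\]
the new composites being given by the action. Regard $v$, $w$ and $\sigma$ as
taking values in $\CC_F$, and define
\[
u/F : \A/F \longrightarrow \B/F
\]
to be $u/\infty$. It is thus described by the formulas of \ref{ParSlice}, in
which $p$ is now an object and $\alpha$ an arrow of $F(w(a))$.

These formulas involve $F$ only through the action and the composition in the
categories $F(c)$. A morphism $\varphi : F \to G$, applied to $p$ and $\alpha$,
therefore gives strict $2$-functors $\A/\varphi$ and $\B/\varphi$, functorially
in $\varphi$, and $u/F$ is natural in $F$. The same formulas give
\begin{equation}\label{EqIdent}
u/h_c = u/c, \qquad u/e = u, \qquad \A/(F \times K) = (\A/F) \times K,
\end{equation}
the last naturally in $K$, and likewise for $\B$. The morphism $F \to e$ induces
the projections $\A/F \to \A$ and $\B/F \to \B$.
\end{paragr}

\begin{df}
A presheaf $F$ is \emph{good} if $u/F$ is a weak equivalence.
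\end{df}

By assumption every $h_c$ is good, and we must show that $e$ is good.

\begin{lemma}\label{LemLift}
Let $x$ be an $m$-simplex of $N\A$, and let
\[
c_0 \xrightarrow{f_1} c_1 \xrightarrow{f_2} \cdots \xrightarrow{f_m} c_m
\]
be the images under $wx$ of the arrows $i-1 \to i$. The $m$-simplices of
$N(\A/F)$ lying over $x$ are in bijection, naturally in $F$, with the families
\begin{equation}\label{EqFamily}
p_i \in \operatorname{Ob} F(c_i) \quad (0 \le i \le m), \qquad
\alpha_i : p_{i-1} \to p_i f_i \quad (1 \le i \le m).
\end{equation}
The same holds with $\B$ and $v$ in place of $\A$ and $w$.
\end{lemma}

\begin{proof}
Put $y = wx$. Write $y(i,j)$ for the image of $i \to j$, and $y_i$, $y_{i,j,k}$
for the structural cells of $y$. A lift of $x$ consists of objects $p_i$ of
$F(c_i)$ and arrows $\alpha_{i,j} : p_i \to p_j\,y(i,j)$, for $i \le j$, such
that the structural cells of $x$ are $2$-cells of $\A/F$. The axioms of a lax
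functor are then inherited from $x$, since $2$-cells of $\A/F$ are $2$-cells of
$\A$ and are composed as such. By \eqref{EqComp} and \eqref{EqSlice}, the
condition on the structural cells reads
\[
\alpha_{i,i} = p_i \circ y_i, \qquad
\alpha_{i,k} = (p_k \circ y_{i,j,k}) \cdot (\alpha_{j,k} \circ y(i,j))
\cdot \alpha_{i,j} \qquad (i \le j \le k).
\]
Now form the slice $[m]/F$ along $y : [m] \to \CC$. It is an ordinary category,
because $[m]$ has only identity $2$-cells, and by \eqref{EqSlice} the right-hand
sides above are its identities and its composites. Hence a lift of $x$ is the
same thing as a functor $[m] \to [m]/F$ which is a section of the projection. As
$[m]$ is the free category on the arrows $i-1 \to i$, such a section is freely
determined by the $p_i$ and the $\alpha_i = \alpha_{i-1,i}$. The bijection only
forgets the other $\alpha_{i,j}$, so it is natural in $F$.
\end{proof}

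\section{Telescopes}\label{SecTel}

\begin{paragr}\label{ParCyl}
Let $G$ be a presheaf and $q$ an object of $G(c)$. The \emph{mapping cylinder}
$G_q$ is the pushout
\[
\xymatrix@C=4pc{
h_c \ar[r]^{g \,\mapsto\, qg} \ar[d]_{g \,\mapsto\, (g,1)} & G \ar[d]^{\iota} \\
h_c \times [1] \ar[r]_-{\kappa} & G_q .
}
\]
By the Yoneda lemma, a morphism $G_q \to F$ amounts to a morphism
$\varphi : G \to F$ together with an arrow of $F(c)$ whose target is
$\varphi(q)$.
\end{paragr}

\begin{lemma}\label{LemCyl}
If $G$ is good, then so is $G_q$.
\end{lemma}

\begin{proof}
Since $- \times [1]$ preserves the pushout, we may define morphisms
$r : G_q \to G$ and $H : G_q \times [1] \to G_q$ by
\begin{align*}
r(\iota(z)) &= z, & r(\kappa(g,s)) &= qg, \\
H(\iota(z),t) &= \iota(z), & H(\kappa(g,s),t) &= \kappa(g,\max(s,t)).
\end{align*}
In each line the two formulas agree on $\kappa(g,1) = \iota(qg)$. We have
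$r\iota = 1$, $H(-,0) = 1$ and $H(-,1) = \iota r$. By \eqref{EqIdent},
$N(\A/H)$ is a simplicial homotopy $N(\A/G_q) \times N[1] \to N(\A/G_q)$. Thus
$N(\A/\iota)$ is a homotopy equivalence, with inverse $N(\A/r)$, and likewise
$N(\B/\iota)$. As $(u/G_q)(\A/\iota) = (\B/\iota)(u/G)$, the lemma follows by
two out of three.
\end{proof}

\begin{prop}\label{PropTel}
For every $m$-simplex $x$ of $N\A$, there are a good presheaf $T_x$ and a
bijection, natural in $F$,
\[
\Hom(T_x,F) \;\cong\;
\{\text{$m$-simplices of $N(\A/F)$ lying over $x$}\}.
\]
The same holds with $\B$ in place of $\A$.
\end{prop}

\begin{proof}
By Lemma~\ref{LemLift} it suffices to show that, for any string
$c_0 \to \dots \to c_m$ of $1$-cells $f_i$ of $\CC$, the functor sending $F$ to
the set of families \eqref{EqFamily} is represented by a good presheaf. We argue
by induction on $m$. For $m = 0$, take $h_{c_0}$.

For $m > 0$, let $G$ be a good presheaf representing the families for the string
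$c_1 \to \dots \to c_m$, and let $(t_1,\dots,t_m;\tau_2,\dots,\tau_m)$ be the
universal family. A morphism $\varphi : G \to F$ corresponds to the family
$p_i = \varphi(t_i)$, $\alpha_i = \varphi(\tau_i)$. To extend this family to the
whole string is to choose an arrow $\alpha_1$ of $F(c_0)$ with target
$p_1 f_1 = \varphi(t_1 f_1)$. By \ref{ParCyl}, our functor is therefore
represented by $G_q$ with $q = t_1 f_1$, and this presheaf is good by
Lemma~\ref{LemCyl}.
\end{proof}

We call $T_x$ the \emph{telescope} of $x$: by construction, it is the mapping
telescope of $h_{c_0} \to \dots \to h_{c_m}$.

\section{Theorem A}\label{SecThm}

\begin{proof}[Proof of Theorem~\ref{ThIntro}]
Let $J$ be the full subcategory of the ordinary category of presheaves whose
objects are the telescopes of the simplices of $N\A$ and of $N\B$. It is small,
and its objects are good. Consider the bisimplicial sets
\[
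X_{m,n} = \coprod_{T_0 \to \dots \to T_n} N(\A/T_0)_m, \qquad
Y_{m,n} = \coprod_{T_0 \to \dots \to T_n} N(\B/T_0)_m,
\]
where the sums run over the $n$-simplices of $NJ$. Here $X_{m,\bullet}$ is the
nerve of the category of elements of the functor $T \mapsto N(\A/T)_m$ on $J$,
and similarly for $Y_{m,\bullet}$. View $N\A$ and $N\B$ as bisimplicial sets
constant in $n$. Since $u/F$ is natural in $F$, the maps $N(u/T)$ and the
projections form a commutative square
\[
\xymatrix{
X \ar[r] \ar[d] & Y \ar[d] \\
N\A \ar[r]_{Nu} & N\B .
}
\]

Fix $n$. The map $X_{\bullet,n} \to Y_{\bullet,n}$ is a sum of maps $N(u/T_0)$
with $T_0$ good, so it is a weak equivalence.

Fix $m$. By Proposition~\ref{PropTel}, the functor $T \mapsto N(\A/T)_m$ is the
sum over $x \in (N\A)_m$ of the functors $\Hom_J(T_x,-)$. The map
$X_{m,\bullet} \to (N\A)_m$ is therefore
\[
\coprod_{x \in (N\A)_m} N(T_x \backslash J) \longrightarrow
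\coprod_{x \in (N\A)_m} N[0].
\]
It is a weak equivalence, because each coslice category $T_x \backslash J$ has
an initial object. The same argument applies to $Y_{m,\bullet} \to (N\B)_m$.

By (S2), the top and vertical maps of the square induce weak equivalences on
diagonals. By two out of three, $Nu$ is a weak equivalence.
\end{proof}

\begin{rem}
The three dual statements listed in \cite[Section 6]{Chiche} follow formally.
Reversing $1$-cells replaces each nerve by the opposite simplicial set, and so
preserves weak equivalences. This gives the version for coslices and a
transformation $w \Rightarrow vu$. The two versions for colax functors are the
two preceding ones, read in the $2$-categories obtained by reversing $2$-cells.
\end{rem}

\begin{rem}
Nothing was used about weak equivalences beyond (S1) and (S2). The proof thus
applies unchanged to any class of simplicial maps with these two properties, for
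instance to the maps inducing isomorphisms on homology with coefficients in a
fixed abelian group.
\end{rem}

\end{document}
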